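\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lp}{L^{\dagger}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{The degrees of a resistance-regular graph\\ can differ by almost half its order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is called resistance-regular when all row sums of its matrix of effective resistances are equal. Khan and Haidar recently found non-regular examples and asked for the order of growth of $g(n)$, the largest difference between two degrees of such a graph on $n$ vertices. They obtained a lower bound of order $\sqrt n$ for infinitely many $n$, and the upper bound $n/2$. We prove that $g(n)=(1/2-o(1))n$ as $n\to\infty$ through all integers. More precisely, $n/2-n^{1-\eta}\le g(n)\le n/2-n^{1/3}/4$ for an absolute constant $\eta>0$ and every large $n$. The lower bound comes from a construction that realises any prescribed partition of $n$ into large parts of size at most $n/2$ as an approximate degree profile. In particular, the number of distinct degrees can be a power of $n$, which settles a second question of the same authors. We also show that $\Delta=n/2$ is a threshold: if the maximum degree is at least $(1/2+\eps)n$, then any two degrees differ by at most $1/(8\eps)$. The main tool is an existence theorem for regular graphs whose resolvent at a given integer has a prescribed rational number as each of its diagonal entries.
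\end{abstract}

\section{Introduction}\label{sec:intro}

Place a unit resistor on each edge of a connected graph $G$ with $n$ vertices. The resulting effective resistances $r_{uv}$ form a metric on the vertex set \cite{KR}, closely tied to random walks and random spanning trees \cite{LP}. Following Zhou, Wang and Bu \cite{ZWB}, we say that $G$ is \emph{resistance-regular} if $\sum_u r_{uv}$ has the same value for every vertex $v$. Two equivalent conditions are that the pseudoinverse $\Lp$ of the Laplacian has constant diagonal, and that each vertex has expected degree $2-2/n$ in a uniform spanning tree. These are also the graphs of constant resistance curvature, studied in \cite{DL,DOS,SYX}.

Zhou, Wang and Bu asked whether such graphs must be regular. Khan and Haidar \cite{KH} gave counterexamples and began the study of how irregular they can be. Write $\Delta$ and $\delta$ for the maximum and minimum degree, and $g(n)$ for the maximum of $\Delta-\delta$ over resistance-regular graphs of order $n$. Their Theorem~3 shows that $g(n)<n/2$ for all $n$, that
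\[
g(n)\ge\frac{\sqrt{4n+1}-5}{4}\qquad\text{for } n=4t^2+2t,\ t\ge2,
\]
and that three or four distinct degrees can occur. They left open the order of growth of $g(n)$, and whether the number of distinct degrees is bounded. We know of no later improvement of these results. In this paper we answer both questions, and we determine the leading constant in the first.

\begin{introtheorem}\label{thm:main}
There is a constant $\eta>0$ such that, for every sufficiently large integer $n$,
\[
\frac n2-n^{1-\eta}\le g(n)\le\frac n2-\frac{n^{1/3}}4,
\]
and some resistance-regular graph on $n$ vertices has at least $\lfloor n^{\eta}/2\rfloor$ distinct degrees.
\end{introtheorem}

No arithmetic condition is imposed on $n$, which may for instance be prime. The upper bound is part of the following result, which also shows that a maximum degree substantially above $n/2$ makes the graph almost regular.

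\begin{introtheorem}\label{thm:upper}
Every resistance-regular graph on $n\ge3$ vertices satisfies
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $(\Delta-\delta)(2\Delta+2-n)\le(\delta+1)(n-1-\Delta)/n$;
\item $\Delta-\delta\le n/2-n^{1/3}/4$.
\end{enumerate}
\end{introtheorem}

Below $n/2$, by contrast, the degrees can be prescribed with considerable freedom.

\begin{introtheorem}\label{thm:profile}
There is a constant $\eta>0$ such that the following holds for every sufficiently large integer $n$. Let $n_1,\dots,n_s\in[n^{1-\eta},n/2]$ be real numbers with sum $n$. Then there is a resistance-regular graph on $n$ vertices whose vertex set is partitioned into nonempty sets $V_0,V_1,\dots,V_s$ such that
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item for $j\ge1$, the size of $V_j$ and the degree of each vertex of $V_j$ are within $n^{1-3\eta}$ of $n_j$;
\item every vertex of $V_0$ has degree at most $n^{1-3\eta}$.
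\end{enumerate}
\end{introtheorem}

Our graphs are blow-ups of trees, and we start from the criterion of Khan and Haidar for such a blow-up to be resistance-regular. It prescribes a rational value for the diagonal of a resolvent of each module. The difficulty is that these values must be attained exactly, although an unweighted graph has no continuous parameters. In \cite{KH} the modules are simple graphs such as cliques and independent sets, and one looks for sizes that solve the equations. We instead construct modules that attain \emph{every} rational value of polynomial height in certain intervals (Theorem~\ref{thm:module}). The equations then become inequalities, which can be solved by equidistribution. To build the modules we first find a real-rooted integer polynomial with a prescribed logarithmic derivative at one point, and then encode its roots in the spectrum of a walk-regular graph. This step draws on the realisation of totally real algebraic integers as eigenvalues, due to Estes \cite{Estes} and to Bass, Estes and Guralnick \cite{BEG}; see also Salez \cite{Salez}.

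Section~\ref{sec:prelim} fixes notation and recalls the criterion for trees. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:tuning} constructs walk-regular graphs with a prescribed resolvent, and Section~\ref{sec:modules} turns them into modules of flexible order and degree. Theorems~\ref{thm:profile} and~\ref{thm:main} are proved in Section~\ref{sec:spider}. Section~\ref{sec:consequences} contains consequences and the questions that remain.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $A_F$ and $L_F$ for the adjacency matrix and the Laplacian of a graph $F$, $J$ for an all-ones matrix, and $\one_S$ for the indicator vector of a set $S$. A graph $F$ is \emph{walk-regular} if every power of $A_F$ has constant diagonal. Whenever $(\Lambda I+A_F)^{-1}$ has constant diagonal, we denote its diagonal entry by $\gamma_F(\Lambda)$. If $F$ is $h$-regular, then $yI-L_F=(y-h)I+A_F$.

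We use standard facts about electrical networks \cite{LP}. In a connected graph put
\[
\Gr_w(u,v)=\tfrac12(r_{uw}+r_{vw}-r_{uv}).
\]
This is the potential at $v$ when a unit current flows from $u$ to the grounded vertex $w$. For $u,v\ne w$ it is the $(u,v)$ entry of the inverse of the Laplacian with row and column $w$ deleted. As a function of $v$ it is nonnegative, is superharmonic away from $w$, and changes by at most $1$ along an edge. For distinct vertices we have
\begin{equation}\label{eq:dirichlet}
r_{uv}\ge\frac1{d_u},\qquad r_{uv}\ge\frac1{d_u+1}+\frac1{d_v+1};
\end{equation}
the first bound follows by shorting all vertices other than $u$, and the second is in \cite[Lemma~2.7]{KH}. A resistance-regular graph has no cut vertex \cite[Theorem~2.5]{SYX}.

Let $H$ be a tree on $\{1,\dots,t\}$, $t\ge2$. A \emph{blow-up} of $H$ has disjoint vertex sets $M_1,\dots,M_t$, its \emph{modules}, with arbitrary graphs inside them. The modules $M_i$ and $M_j$ are completely joined if $ij$ is an edge of $H$, and there are no other edges. Put $m_i=|M_i|$, $n=\sum_i m_i$ and $y_i=m_i+\sum_{j\sim i}m_j$. The next lemma is \cite[Corollary~5.4]{KH}, with walk-regularity of the modules replaced by the one consequence of it that is needed. We repeat the argument.

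\begin{lemma}\label{lem:tree}
Let $F_i$ be the complement of the graph inside $M_i$. Suppose that $(y_iI-L_{F_i})^{-1}$ has constant diagonal $\gamma_i$, and put $T_i=\gamma_i-1/(m_iy_i)$. Then the blow-up is resistance-regular if and only if
\[
T_j-T_i=\frac{n-2a_{ij}}{n\,m_im_j}
\]
for every edge $ij$ of $H$, where $a_{ij}$ is the total size of the modules in the component of $H-ij$ containing $i$.
\end{lemma}

\begin{proof}
The vectors supported on $M_i$ with sum zero form an invariant subspace of the Laplacian, on which it acts as $y_iI-L_{F_i}$. Hence $\Lp_{vv}=T_i+\pi_i^{\top}\Lp\pi_i$ for $v\in M_i$, where $\pi_i=\one_{M_i}/m_i$. The last term is the energy of the current with sources $\pi_i-\one/n$, whose potential is constant on each module. An edge $jl$ of $H$ that separates $a$ vertices from $M_i$ carries total current $a/n$, and so contributes $a^2/(n^2m_jm_l)$. If $i\sim j$, the energies for $i$ and $j$ differ only in the contribution of $ij$. Their difference is $((n-a_{ij})^2-a_{ij}^2)/(n^2m_im_j)$, which gives the claim.
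\end{proof}

\section{What a large degree forces}\label{sec:upper}

In this section $G$ is resistance-regular of order $n\ge3$, $u$ is a vertex of degree $\Delta$, and $S$ is its closed neighbourhood. Put
\[
D=\Delta+1,\qquad E=\delta+1,\qquad m=n-D,\qquad h=\frac n2-D,\qquad \varrho=\max_v r_{uv}.
\]
When $h$ is small and nonnegative, the resistance metric is close to the metric of a line.

\begin{lemma}\label{lem:line}
For every $w\ne u$,
\begin{equation}\label{eq:mass}
\sum_{v\notin S}\Gr_w(u,v)=h\,r_{uw}+1.
\end{equation}
If $h\ge0$ and $\kappa=8(h\varrho+1)/n$, then
\[
r_{ab}\le|r_{ua}-r_{ub}|+\kappa\quad\text{for all vertices }a,b,\qquad\text{and}\qquad E\varrho\le24(h+E).
\]
\end{lemma}

\begin{proof}
Resistance-regularity gives $\sum_v\Gr_w(u,v)=nr_{uw}/2$. Since a unit current leaves $u$, the sum over $S$ is $Dr_{uw}-1$. This proves \eqref{eq:mass}.

For the first inequality we may assume that $u,a,b$ are distinct. Let $\psi$ be harmonic outside $\{a,b\}$ with $\psi(a)=0$ and $\psi(b)=1$. By the minimum principle,
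\[
\Gr_a(u,v)\ge\Gr_a(u,b)\,\psi(v),\qquad \Gr_b(u,v)\ge\Gr_b(u,a)\,(1-\psi(v)).
\]
Add these inequalities and sum over $v\notin S$. By \eqref{eq:mass}, the smaller of $\Gr_a(u,b)$ and $\Gr_b(u,a)$ is at most $2(h\varrho+1)/m\le\kappa/2$. This smaller value equals $\frac12(r_{ab}-|r_{ua}-r_{ub}|)$.

For the second inequality we may assume that $\varrho\ge8$. Choose $w$ with $r_{uw}=\varrho$. A shortest $u$--$w$ path has length at least $\varrho$. Its vertices at distance $3,6,9,\dots$ from $u$ have closed neighbourhoods that are disjoint from each other and from $S$, and $\Gr_w(u,\cdot)\ge\varrho-3i-1$ on the $i$-th of them. Therefore
\[
h\varrho+1\ge E\sum_{i\ge1}\max\{\varrho-3i-1,0\}\ge\frac{E(\varrho-4)^2}{6}\ge\frac{E\varrho^2}{24},
\]
and so $E\varrho\le24h+3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(i) We may assume that $2D>n$. Let $\ell$ be the common diagonal entry of $\Lp$. If the closed neighbourhood of a vertex $v$ has $t$ elements, its indicator vector is $te_v-Le_v$. The quadratic form of $\Lp$ on this vector is $t^2q(t)$, where
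\[
q(t)=\ell-\frac1t-\frac1{t^2}+\frac2{nt}.
\]
In particular $q(E)\ge0$, and hence
\[
q(D)\ge q(D)-q(E)=\Bigl(\frac1E-\frac1D\Bigr)\Bigl(1+\frac1E+\frac1D-\frac2n\Bigr)\ge\frac{D-E}{DE}.
\]
The form takes the same value on $\one_S$ and on $\one-\one_S$. So \eqref{eq:dirichlet} gives
\[
D^2q(D)=m^2\ell-\frac12\sum_{a,b\notin S}r_{ab}\le m^2\ell-\frac{m(m-1)}D.
\]
Expressing $\ell$ through $q(D)$, we obtain
\[
(D^2-m^2)\,q(D)\le\frac mD+\frac{m^2}{D}\Bigl(\frac1D-\frac2n\Bigr)\le\frac mD.
\]
As $D^2-m^2=n(2D-n)$, it follows that $(D-E)(2D-n)\le Em/n$.

(ii) If $j=2D-n\ge1$, then (i) gives $D-E\le E/(2j)$. Thus
\[
D-E\le\frac{D}{2j+1}=\frac{n+j}{4j+2}\le\frac{n+1}6\le\frac n2-\frac{n^{1/3}}4 .
\]
Now let $h\ge0$, and let $w\ne u$ have degree $\delta$. We claim that $\kappa\ge E^{-2}$.

Suppose first that $r_{uv}<r_{uw}$ for all $v\ne w$. Then $\Gr_w(u,v)\ge r_{vw}/2\ge1/(2\delta)$ for these $v$. By \eqref{eq:mass}, $h\varrho+1\ge(m-1)/(2\delta)\ge n/(8\delta)$, so $\kappa\ge1/\delta$.

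Otherwise, since $G-w$ is connected, it has an edge $ab$ with $r_{ua}<r_{uw}\le r_{ub}$. Lemma~\ref{lem:line} and the triangle inequality give
\[
2\Gr_w(a,b)=r_{aw}+r_{bw}-r_{ab}\le r_{ub}-r_{ua}+2\kappa-r_{ab}\le2\kappa.
\]
Eliminating all vertices except $a,b,w$ leaves an equivalent network whose conductances satisfy $c_{ab}\ge1$ and $c_{aw}+c_{bw}\le\delta$. Inverting its grounded Laplacian, we find
\[
\Gr_w(a,b)=\frac{c_{ab}}{c_{ab}(c_{aw}+c_{bw})+c_{aw}c_{bw}}\ge\frac1{\delta+\delta^2/4}\ge\frac1{E^2}.
\]
This proves the claim.

Put $x=h+E=n/2-(\Delta-\delta)$. The claim and Lemma~\ref{lem:line} yield
\[
n\le8E^2(h\varrho+1)\le192\,hEx+8E^2\le48x^3+8x^2\le64x^3.\qedhere
\]
\end{proof}

\section{Walk-regular graphs with a prescribed resolvent}\label{sec:tuning}

We pass from a rational number to a polynomial, from the polynomial to a symmetric matrix, and from the matrix to a graph.

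\subsection{Polynomials and symmetric matrices}

For positive integers $d$ and $\lambda$ let $P_0(x)=\prod_{i=1}^d(x-i\lambda)$. Let $\mathcal P(d,\lambda)$ be the set of monic integer polynomials of degree $d$ that have $d$ distinct roots in $(0,(d+1)\lambda)$, with the same sum as the roots of $P_0$.

\begin{lemma}\label{lem:poly}
For integers $j\ge2$ and $d\ge j+3$ there is a constant $C_1$ with the following property. Let $Y\ge2(d+1)\lambda$ be real, let $\lambda^j\ge C_1Y^2$, and let $f$ be real with $|f-P_0'(Y)/P_0(Y)|\le Y^{-j-3}$. Then some $P\in\mathcal P(d,\lambda)$ satisfies
\[
|P'(Y)/P(Y)-f|\le C_1Y^{-d}.
\]
If $Y$ is an integer and $f$ is rational with denominator at most $Y^{d-j-2}$, then $P$ can be chosen with $P'(Y)/P(Y)=f$.
\end{lemma}

\begin{proof}
Implied constants depend only on $d$. Put $e=d-j$. In the rational case let $\Pi$ be a multiple of the denominator of $f$ nearest to $P_0(Y)$; otherwise let $\Pi=P_0(Y)$. Since $f=O(1/Y)$, the numbers $u_0=\Pi-P_0(Y)$ and $u_1=f\Pi-P_0'(Y)$ satisfy $u_0=O(Y^{e-2})$ and $u_1=O(Y^{e-3})$. The real polynomial $R$ in the span of $x^e$ and $x^{e-1}$ with
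\[
R(Y)=u_0,\qquad R'(Y)=u_1
\]
therefore has coefficients $O(1)$.

For $i=e,e-1,\dots,2$ in turn, subtract $\vartheta_ix^{i-2}(x-Y)^2$ from $R$, choosing $\vartheta_i\in[0,1)$ so that the coefficient of $x^i$ becomes an integer. This preserves $R(Y)$ and $R'(Y)$, and all coefficients are now $O(Y^2)$. In the rational case $Y,u_0,u_1$ are integers, so the two lowest coefficients are integers too, and $P=P_0+R$ satisfies $P'(Y)=fP(Y)$. In the other case we round those two coefficients, and $P=P_0+R$ satisfies $P'(Y)-fP(Y)=O(1)$.

At the points $(i+\frac12)\lambda$, $0\le i\le d$, the polynomial $P_0$ alternates in sign and $|P_0|\ge(\lambda/2)^d$, whereas $R=O(Y^2\lambda^{d-j})$. If $C_1$ is large, $P$ also alternates in sign at these points. As $\deg R\le d-2$, we conclude that $P\in\mathcal P(d,\lambda)$. Finally $P(Y)\ge(Y/2)^d$, which gives the error bound.
\end{proof}

The next lemma uses the method of definite unimodular lattices from \cite{Estes,BEG}. We need a denominator that does not depend on the coefficients of the polynomial, so we include a proof. The facts on quadratic forms that it uses can be found in \cite{OMeara}.

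\begin{lemma}\label{lem:matrix}
For every $d$ there is a positive integer $C$ with the following property. If $P\in\Z[x]$ is monic of degree $d$ with $d$ distinct real roots, then $P^8$ is the characteristic polynomial of a symmetric matrix $S$ such that $CS$ is integral.
\end{lemma}

\begin{proof}
Let $\mathcal O=\Z[x]/(P)$ and $\mathcal K=\mathcal O\otimes\Q$. The trace form on $\mathcal K$ is positive definite, and the dual lattice $\mathcal O^{\#}$ is an $\mathcal O$-module. Let $E_8$ be the positive definite even unimodular lattice of rank $8$, and give $W=\mathcal K\otimes E_8$ the product form. Multiplication by $x$ is self-adjoint on $W$, with characteristic polynomial $P^8$. The space $W$ is isometric to the standard space $\Q^{8d}$. Indeed, $E_8\otimes\Q$ is standard, and $\langle a,a,a,a\rangle\cong\langle1,1,1,1\rangle$ for every positive rational $a$.

For each prime $p$, the lattice $E_8\otimes\Z_p$ is a sum of four hyperbolic planes. It is thus $U_p\oplus U_p'$, where the two summands are totally isotropic and dual to each other. The lattice $(\mathcal O\otimes U_p)\oplus(\mathcal O^{\#}\otimes U_p')$ in $W\otimes\Q_p$ is self-dual and stable under $x$. For all but finitely many $p$ it equals $\mathcal O\otimes E_8\otimes\Z_p$. These lattices are therefore the completions of a single lattice $\mathcal L\subset W$, which is unimodular and stable under $x$.

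There are finitely many isometry classes of positive definite unimodular lattices of rank $8d$. Hence there is an integer $C_0=C_0(d)$ such that, for a suitable isometry $W\cong\Q^{8d}$, we have $C_0\Z^{8d}\subseteq\mathcal L\subseteq C_0^{-1}\Z^{8d}$. Let $S$ be the matrix of multiplication by $x$ in these coordinates, and let $C=C_0^2$.
\end{proof}

\subsection{From matrices to graphs}

In the following proposition it is essential that $K$ does not depend on $\beta$.

\begin{proposition}\label{prop:tuning}
For every $\alpha\ge2$ there is $K=K(\alpha)>0$ with the following property. Let $\beta>0$ and $p\in\{2,3\}$, let $k$ be a power of $p$ that is sufficiently large in terms of $\alpha$ and $\beta$, and let $\Lambda\in[k^2,k^{\alpha}]$ be real. Then there is a family $\mathcal T$ of walk-regular graphs of order $pk^2$ and degree $k(k-1)$, each with $O_{\alpha,\beta}(1)$ distinct eigenvalues, and there is a member $X_0\in\mathcal T$, such that whenever $|\gamma-\gamma_{X_0}(\Lambda)|\le k^{-K}$,
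\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item some $X\in\mathcal T$ satisfies $|\gamma_X(\Lambda)-\gamma|\le k^{-\beta}$;
\item if $\Lambda\in k\Z$ and $\gamma$ is rational with denominator at most $k^{\beta}$, some $X\in\mathcal T$ satisfies $\gamma_X(\Lambda)=\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z=\Lambda/k$, $\lambda=\lfloor k^{1/4}\rfloor$, $j=\lceil16\alpha\rceil$ and $K=2+2\alpha(j+3)$. Let $d$ be large in terms of $\alpha$ and $\beta$, and take $C$ from Lemma~\ref{lem:matrix}. Choose an integer $s_0\ge16Cd(d+1)\lambda$ with $s_0=O(\lambda)$, and with $s_0\equiv z^2\pmod C$ if $z$ is an integer. Put $Y=(z^2-s_0)/C$. We construct one graph $X$ for each $P\in\mathcal P(d,\lambda)$, and $X_0$ is the graph belonging to $P_0$.

\emph{A graph with gains.} Let $S$ be given by Lemma~\ref{lem:matrix} and put $N=CS+s_0I$. This integer matrix has entries $O(\lambda)$, its trace does not depend on $P$, and $N_{aa}>2\sum_{b\ne a}|N_{ab}|$. We form a bipartite graph $H$ whose left vertices are $1,\dots,8d$. Each oriented edge carries a gain in $\F_p$, which changes sign when the edge is reversed. For each pair $a<b$ we add right vertices adjacent to just $a$ and $b$, as follows. If $N_{ab}>0$, we add $N_{ab}$ of them with both gains zero. If $N_{ab}<0$, then for each $t\in\F_p\setminus\{0\}$ we add $|N_{ab}|$ of them with gains $0$ and $t$. Finally we attach pendant right vertices, with gain zero, until each left vertex $a$ has degree $N_{aa}$.

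For a nontrivial character $\chi$ of $\F_p$, let $H_\chi$ be the Hermitian adjacency matrix obtained by applying $\chi$ to the gains. Since $\sum_{t\ne0}\chi(t)=-1$, its off-diagonal block $B_\chi$ satisfies $B_\chi B_\chi^*=N$. So the nonzero eigenvalues of $H_\chi$ are $\pm\sqrt{s_0+C\vartheta}$, each eight times, where $\vartheta$ runs over the roots of $P$. The graph $H$ has $\tr N=O(k^{1/4})$ edges.

\emph{The graph $X$.} The greedy algorithm gives a subset of $\Z_k$ of size $\gg k^{1/3}$ in which all differences of distinct elements are different. Identify $V(H)$ with part of such a set. We assign to each nonzero $i\in\Z_k$ a nonzero linear form $\xi_i$ on $\Omega=\F_p\times\F_k$, regarded as a vector space over $\F_p$, and an element $t_i\in\F_p$.
\begin{itemize}[leftmargin=2em,itemsep=1pt]
\item If $i=b-a$ for an oriented edge $(a,b)$ of $H$, then $t_i$ is its gain, and $\xi_i=\xi^{(a)}$ depends only on $a$.
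\item Every other $i$ has $t_i=0$ and receives a form of its own.
\end{itemize}
Fewer than $k$ forms are needed, so we can choose them pairwise non-proportional. Let $X$ have vertex set $\Z_k\times\Omega$, with
\[
(i,\omega)\sim(i',\omega')\iff i\ne i'\ \text{ and }\ \xi_{i'-i}(\omega)-\xi_{i-i'}(\omega')=t_{i'-i}.
\]
Every vertex has $k$ neighbours in each other fibre $\{i'\}\times\Omega$, so $X$ is $k(k-1)$-regular.

Consider the orthogonal basis consisting of the characters of $\Omega$ on the individual fibres. The block of $A_X$ from fibre $i$ to fibre $i'$ sends $1$ to $k$, sends $\chi\circ\xi_{i'-i}$ to $k\chi(t_{i'-i})\,\chi\circ\xi_{i-i'}$, and annihilates all other characters. In this basis, $A_X/k$ is therefore the direct sum of
\begin{itemize}[leftmargin=2em,itemsep=1pt]
\item one block $J-I$ of order $k$;
\item for each nontrivial $\chi$, $k$ copies of $H_\chi$, one for each translate of $H$;
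\item $(p-1)\bigl(\binom k2-k\tr N\bigr)$ blocks $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, and a zero block.
\end{itemize}
Within each nonzero block, the basis vectors lie on different fibres and have constant modulus there. So the diagonal of any power of $A_X$ is constant on each fibre. Translation in $\Z_k$ is an automorphism, and hence $X$ is walk-regular.

\emph{The resolvent.} The graph $X$ has at most $2d+4$ distinct eigenvalues. Taking the trace of the resolvent gives
\begin{equation}\label{eq:affine}
\gamma_X(\Lambda)=\gamma_0+\frac{16(p-1)z}{pCk^2}\cdot\frac{P'(Y)}{P(Y)},
\end{equation}
where $\gamma_0$ comes from the eigenvalues $0$, $\pm k$ and $k(k-1)$ and does not depend on $P$. The coefficient of $P'(Y)/P(Y)$ lies between $k^{-2}$ and $k^{\alpha}$, and $k\le Y\le k^{2\alpha-2}$. Let $f$ be the value of $P'(Y)/P(Y)$ for which \eqref{eq:affine} would equal $\gamma$. By the choice of $j$ and $K$, Lemma~\ref{lem:poly} applies to $f$, and it gives (i) when $d>\alpha+\beta$. In case (ii), $Y$ is an integer and the denominator of $\gamma_0$ divides $pk^3z(z^2-1)(z+k-1)$. Thus $f$ has denominator at most $k^{\beta+O(\alpha)}$, which is less than $Y^{d-j-2}$ when $d$ is large. The exact part of Lemma~\ref{lem:poly} now gives (ii).
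\end{proof}

\section{Modules of prescribed order and degree}\label{sec:modules}

The graphs of Proposition~\ref{prop:tuning} have very special orders and degrees, and they cover only a short interval of values. We relax both restrictions by combining them with Cayley graphs. The first lemma is an elementary statement on sums of smooth numbers; deeper results of this kind go back to Balog and S\'ark\"ozy \cite{BS}.

\begin{lemma}\label{lem:smooth}
Every large integer $u$ is a sum of $60$ integers, each equal to $(1+o(1))u/60$ and each without prime factors greater than $u^{1/20}$.
\end{lemma}

\begin{proof}
Take distinct primes $\pi_1,\dots,\pi_{60}\asymp u^{1/61}$, with product $\Pi=o(u)$. For $i<60$ choose an integer $w_i$ such that $w_i\Pi/\pi_i$ is congruent to $u$ modulo $\pi_i$ and lies within $\Pi$ of $u/60$. What remains of $u$ after subtracting these $59$ numbers is divisible by $\pi_1\cdots\pi_{59}$, so it equals $w_{60}\Pi/\pi_{60}$ for an integer $w_{60}$. All the $w_i$ are $O(u^{2/61})$.
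\end{proof}

A \emph{punctured line} of $\F_Q^2$ is a one-dimensional subspace with the origin removed.

\begin{lemma}\label{lem:cayley}
Let $Q$ be a large power of $\ell\in\{2,3\}$. Let $\Gamma=\F_Q^3\times\Z_w$, where $|\Gamma|\le Q^{20}$ and no prime factor of $w$ exceeds $Q$. For every multiple $d$ of $4$ with $6Q^2\le d\le|\Gamma|/243$, there is a Cayley graph of degree $d$ on $\Gamma$ with $O(1)$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_0\times\Gamma_1$, where $\Gamma_0$ is $\Z_2^7$ or $\Z_3^5$, and write $\Gamma_1=\F_Q^2\times\Gamma_2$. The group $\Gamma_2$ has a chain of subgroups $0=H_0<\dots<H_t=\Gamma_2$ with all indices at most $Q$. In a shortest such chain the product of two consecutive indices exceeds $Q$, so $t\le36$. Since $\gcd(Q-1,\ell Q-1)=\ell-1$ divides $d/2$, we can write
\[
d/2=j(\ell Q-1)+(Q-1)d',\qquad 0\le j<Q,\quad 0\le d'<Q|\Gamma_2|.
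\]
Expand $d'=\sum_i j_i|H_i|$ with $0\le j_i<Q$.

For each $i$, take the product of $H_i$ with a union of $j_i$ punctured lines of $\F_Q^2$. Take also a union of $j$ punctured lines in a subgroup of $\Gamma_1$ isomorphic to $\F_{\ell Q}^2$. These are at most $38$ symmetric subsets of $\Gamma_1$, of total size $d/2$, and the character sums of each take at most four values. Multiply them by pairwise disjoint symmetric two-element subsets of $\Gamma_0\setminus\{0\}$. The union of the products is the required connection set.
\end{proof}

\begin{theorem}\label{thm:module}
There is a constant $\eta_0>0$ such that, for all $\eps,\beta>0$ and $p\in\{2,3\}$, the following holds for every sufficiently large integer $y$. Let $k$ be a power of $p$ with $y^{\eps}\le k\le y^{\eta_0}$ and $k\mid y$, and put $\nu=pk^2$. Let $m\le y$ and $h$ be integers with
\[
\nu\mid m,\qquad h\equiv k(k-1)\pmod{4\nu},\qquad y^{1-\eta_0}\le h\le m/\log y.
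\]
Put $\Lambda=y-h$. Let $\gamma$ be a rational number with denominator at most $y^{\beta}$ such that
\begin{equation}\label{eq:window}
\gamma=\frac1\Lambda+\frac h{\Lambda^3}-\frac{\kappa h^2}{\Lambda^4}\qquad\text{for some }\kappa\in[0.01,0.04].
\end{equation}
Then there is an $h$-regular graph $F$ on $m$ vertices such that every diagonal entry of $(yI-L_F)^{-1}$ equals $\gamma$.
\end{theorem}

\begin{proof}
Take $\eta_0=\min\{1/1000,\,1/(21K(5))\}$. The graph $F$ will be a disjoint union of walk-regular pieces. In each piece we approach $\gamma$ first by changing the number of triangles, then by Proposition~\ref{prop:tuning}(i), and we reach it by Proposition~\ref{prop:tuning}(ii).

\emph{Step 1: the orders of the pieces.} Put $h'=(h-k(k-1))/\nu$. This is a multiple of $4$, and $h'\ge y^{0.99}$. For $\ell\in\{2,3\}$, let $k'_\ell$ be the least power of $\ell^2$ that is at least $y^{\eta_0}$, and let $Q_\ell$ be the least power of $\ell$ that is at least $y^{1/20}$. Put $s_2=8$, $s_3=9$ and $R_\ell=s_\ell\,\ell\,(k'_\ell Q_\ell)^3$. Then $R_2$ and $R_3$ are coprime, and $R_2R_3=o(h')$.

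Since $m/\nu\ge h'\log y$, we can write $m/\nu$ as a sum of integers in $[1200h',1800h']$. Write each of these as $R_2u_2+R_3u_3$, with the two terms differing by at most $R_2R_3$, and apply Lemma~\ref{lem:smooth} to $u_2$ and $u_3$. This expresses $m/\nu$ as a sum of numbers $R_\ell w\in[9h',16h']$ in which $w$ has no prime factor above $y^{1/20}$. It suffices to construct, for each such number, an $h$-regular walk-regular graph $F$ of order $\nu R_\ell w$ with $\gamma_F(\Lambda)=\gamma$. We fix one of them and drop the index $\ell$.

\emph{Step 2: the shape of a piece.} Let $\Gamma=\F_Q^2\times(\F_Q\times\Z_w)$, let $U$ be a set of size $\ell k'^3$, and put $N=|U||\Gamma|$. Then $Rw=sN$, so $h'\le N\le2h'$. We choose integers $t,d_0,d_3$ with
\begin{equation}\label{eq:degree}
h'=2t(Q-1)\frac{N}{Q^2}+k'(k'-1)|\Gamma|+2|U|d_3+d_0
\end{equation}
as follows. Let $t$ be the largest integer for which the first two terms sum to at most $h'-N/Q$. Both terms are multiples of $4$, so the remainder is a multiple of $4$ in $[N/Q,3N/Q]$. Choose $d_0\in[6Q^2,6Q^2+8|U|)$ congruent to this remainder modulo $8|U|$. Then $d_0$ and $d_3$ are multiples of $4$, and $d_3\asymp|\Gamma|/Q$. Lemma~\ref{lem:cayley} supplies Cayley graphs on $\Gamma$ of degrees $d_0$ and $d_3$, with adjacency matrices $C_0$ and $C_3$. The first term of \eqref{eq:degree} is $(1-o(1))h'$, so $t=(1+o(1))Qh'/(2N)$.

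Divide $t$ punctured lines of $\F_Q^2$ into two classes of sizes $t_1$ and $t_2$. For $i=1,2$, let $C_i$ be the Cayley matrix on $\Gamma$ whose connection set is the union of class $i$, multiplied by $\F_Q\times\Z_w$. Let $X$ and $X'$ be graphs as in Proposition~\ref{prop:tuning}, with parameters $(p,k)$ and $(\ell,k')$ respectively. Let $B$ be the adjacency matrix of $k'$ disjoint copies of $X'$, on the set $U$. With $Z$ the cyclic shift on $\Z_s$, define $F$ on $\Z_s\times U\times\Gamma\times V(X)$ by
\begin{align*}
A_0&=\sum_{i=1}^3(Z^i+Z^{-i})\otimes J\otimes C_i+I\otimes B\otimes J+I\otimes I\otimes C_0,\\
A_F&=A_0\otimes J+I\otimes A_X.
\end{align*}
The summands have disjoint supports, so $F$ is a simple graph, and it is $h$-regular by \eqref{eq:degree}. The summands commute, and every product of them is a tensor product of matrices with constant diagonal. Hence $F$ is walk-regular.

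Put $W=\nu|\Gamma|\le y$ and $\Lambda'=(\Lambda+k(k-1)+\nu d_0)/W$. Then $\Lambda'\asymp k'^3y/h$, so $k'^2\le\Lambda'\le k'^5$. We take $X'$ from the family for $\Lambda'$, with exponents $\alpha=5$ and $\beta_1=K(1/\eps)$. We take $X$ from the family for $\Lambda$, with exponents $\alpha=1/\eps$ and $\beta_2$, where $\beta_2=\beta_2(\eps,\beta)$ is specified in Step~5. For the moment, $X$ and $X'$ are the distinguished members of their families.

\emph{Step 3: triangles.} Let $w_i$ be the number of closed walks of length $i$ at a vertex of $F$. Since $h=o(\Lambda)$,
\[
\gamma_F(\Lambda)=\sum_{i\ge0}\frac{(-1)^iw_i}{\Lambda^{i+1}}=\frac1\Lambda+\frac h{\Lambda^3}-\frac{w_3+o(h^2)}{\Lambda^4}.
\]
If $t_2=0$, all but $o(h)$ edges at each vertex change the $\Z_s$-coordinate by $\pm1$. These edges form no triangle, so $w_3=o(h^2)$.

If $t_2=\lfloor t/2\rfloor$, count the closed walks whose steps in $\Z_s$ are one of the six arrangements of $\pm(1,1,-2)$. For each arrangement there are $t_1(t_1-1)t_2$ choices of three distinct lines and $Q-1$ choices of points on them with sum zero. There are then $(\nu N/Q^2)^2$ choices for the remaining coordinates of the two intermediate vertices. Thus
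\[
w_3\ge(6-o(1))\Bigl(\frac{h'}{4N}\Bigr)^3\nu^2N^2\ge\Bigl(\frac3{64}-o(1)\Bigr)h^2.
\]
As $3/64>0.04$, the target $\gamma$ lies between the values of $\gamma_F(\Lambda)$ for these two choices of $t_2$.

Moving one line from one class to the other changes $O(h/Q)$ edges at each vertex. It therefore changes $w_i$ by $O(ih^{i-1}/Q)$ for $i\ge3$, and $\gamma_F(\Lambda)$ by $O(h^2/(Q\Lambda^4))$. So we can fix the two classes in such a way that
\[
|\gamma_F(\Lambda)-\gamma|\le y^{-2-1/20}.
\]

\emph{Step 4: changing $X'$.} Consider the vectors that depend only on the coordinates in $\Z_s\times U$ and sum to zero over $U$ for each element of $\Z_s$. On this invariant subspace, $\Lambda I+A_F$ acts as $W(\Lambda'I+I\otimes B)$. Its action on the orthogonal complement does not depend on $X'$. Hence $\gamma_F(\Lambda)-W^{-2}\gamma_{X'}(\Lambda')$ does not depend on $X'$. To reach $\gamma$, we would have to change $\gamma_{X'}(\Lambda')$ by at most $y^{-1/20}\le k'^{-K(5)}$. By Proposition~\ref{prop:tuning}(i), we can therefore choose $X'$ so that
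\[
|\gamma_F(\Lambda)-\gamma|\le k'^{-\beta_1}\le k^{-K(1/\eps)}.
\]

\emph{Step 5: changing $X$.} Put $\Lambda''=\Lambda+k(k-1)$. Splitting vectors into those constant on each copy of $V(X)$ and those with sum zero on each copy gives
\[
\gamma_F(\Lambda)=\gamma_X(\Lambda)+\rho,\qquad
\rho=\frac1\nu\bigl[(\Lambda''I+\nu A_0)^{-1}\bigr]_{vv}-\frac1{\nu\Lambda''}.
\]
The matrix $A_0$ is a sum of five commuting matrices, each with $O_\eps(1)$ distinct eigenvalues. So the minimal polynomial of the integer matrix $\Lambda''I+\nu A_0$ has degree $O_\eps(1)$. Its roots lie in $(0,y]$, and its constant term is a common denominator for the entries of the inverse. Thus $\gamma-\rho$ has denominator at most $y^{\beta+O_\eps(1)}$. This bound does not involve $X$, and we choose $\beta_2$ so that it is at most $k^{\beta_2}$. Finally $k\mid\Lambda$, because $k$ divides both $y$ and $h$. By Step~4 and Proposition~\ref{prop:tuning}(ii), we can choose $X$ with $\gamma_X(\Lambda)=\gamma-\rho$.
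\end{proof}

\section{Existence: blow-ups of spiders}\label{sec:spider}

Let $\eta>0$ be a sufficiently small absolute constant, and let $n$ be large. In exponents, $O(\eta)$ denotes a quantity bounded in absolute value by an absolute multiple of $\eta$. For $p\in\{2,3\}$ let $k_p$ be the largest power of $p$ not exceeding $n^{\eta/25}$. Put $\nu_p=pk_p^2$ and $q=4\nu_2\nu_3$. Choose a multiple $c$ of $q$ with $c=(1+o(1))n^{2\eta}$, so that $q\le c^{1/10}$, and put
\[
B=\lfloor n/c^{11}\rfloor,\qquad \tau=\frac{cB}{c-1}.
\]

We blow up a spider whose legs are paths of length two. The centre becomes an independent set of size $c$. A \emph{leg of type $(x,b)$} consists of an inner module of size $b$, joined to the centre, and an outer module of size $x-b$, joined to the inner one. The types $(x_j,b_j)$ of the legs will satisfy
\begin{equation}\label{eq:sums}
\sum_jx_j=n-c,\qquad\sum_jb_j=B.
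\end{equation}
The centre then has $T=(c-1)/(cB)=1/\tau$ in Lemma~\ref{lem:tree}. In a leg of type $(x,b)$, the outer module has $y=x$ and the inner module has $y=x+c$. Solving the two equations of Lemma~\ref{lem:tree} along the leg, we find that the required diagonal entries are
\begin{equation}\label{eq:targets}
\gamma=\frac1\tau-\frac{(n-2x)(x+c)}{nbcx}\quad\text{(outer)},\qquad
\gamma^*=\gamma+\frac1b\Bigl(\frac1x+\frac1{x+c}-\frac2n\Bigr)\quad\text{(inner)}.
\end{equation}
It remains to choose the types so that \eqref{eq:sums} holds and Theorem~\ref{thm:module} applies to all these numbers. We first choose real types and then move them to nearby integers.

\subsection{Admissible legs}

For a real pair $(x,b)$ define $\ell$, $\theta$ and $\sigma$ by
\[
\ell=\frac1\gamma=(1-\theta)x,\qquad\sigma=\frac{2\ell^2}{b}\Bigl(\frac1x-\frac1n\Bigr).
\]
Roughly speaking, $\ell$ will be the degree in the leg, and $\sigma$ the difference between the degrees in its two modules. In terms of $x$ and $\theta$,
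\begin{equation}\label{eq:param}
b=\frac{(n-2x)(x+c)}{ncx}\cdot\frac{\tau\ell}{\ell-\tau},\qquad
\sigma=\frac{2c\,\ell(\ell-\tau)(n-x)}{\tau(x+c)(n-2x)}.
\end{equation}

\begin{definition}
A real pair $(x,b)$ is \emph{admissible} if
\[
\tfrac32\tau\le x\le\tfrac n2-\tau,\qquad c^{-25}\le\theta\le c^{-1},\qquad\theta x\le c^{-1/3}b,\qquad\sigma\in q\Z.
\]
\end{definition}

For an admissible pair, $b=O(\tau/c)$ and $\sigma=n^{O(\eta)}$, and each of $x$, $n-2x$, $b$ and $\theta x$ is $n^{1+O(\eta)}$. The condition $\sigma\in q\Z$ allows a single inequality to serve for both modules of a leg. To state it, put
\[
\Phi(x,b)=x-\frac1\gamma-x\gamma+1.
\]

\begin{lemma}\label{lem:good}
Let $(x_0,b_0)$ be admissible, with parameters $\theta_0$ and $\sigma_0$, and let $p\in\{2,3\}$. Suppose that $x$ and $b$ are multiples of $\nu_p$ within $n^{3/4}$ of $x_0$ and $b_0$, and that
\begin{equation}\label{eq:good}
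k_p(k_p-1)-\Phi(x,b)\in[0.02\,\theta_0^2,\,0.03\,\theta_0^2]+q\Z.
\end{equation}
Then the two modules of a leg of type $(x,b)$ can be chosen to attain the values \eqref{eq:targets}.
\end{lemma}

\begin{proof}
Passing from $(x_0,b_0)$ to $(x,b)$ changes $\gamma$ and $\sigma$ by a relative amount of at most $n^{-1/4+O(\eta)}$. By \eqref{eq:good} there is an integer $h\equiv k_p(k_p-1)\pmod q$ with $h=\Phi+\kappa\theta_0^2$ and $\kappa\in[0.02,0.03]$. Then $h=(1+o(1))\theta_0x$. For $\Lambda=x-h$ we have
\[
\Lambda=\frac1\gamma+(x\gamma-1)-\kappa\theta_0^2 .
\]
In particular $\Lambda=1/\gamma+O(1)$, so $x\gamma-1=h/\Lambda+O(1/x)$. Hence $1/\gamma=\Lambda-h/\Lambda+\kappa\theta_0^2+O(1/x)$, and
\[
\gamma=\frac1\Lambda+\frac h{\Lambda^3}-\frac{(\kappa+o(1))h^2}{\Lambda^4}.
\]
This is \eqref{eq:window} for the outer module.

Let $\Phi^*$ be defined like $\Phi$, with $x+c$ and $\gamma^*$ in place of $x$ and $\gamma$. By \eqref{eq:targets},
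\[
\Phi^*-\Phi=c+\frac{\gamma^*-\gamma}{\gamma\gamma^*}-c\gamma^*-x(\gamma^*-\gamma)=c+\sigma_0+O\bigl(n^{-1/4+O(\eta)}\bigr).
\]
The integer $h^*=h+c+\sigma_0$ is congruent to $h$ modulo $q$. It satisfies $h^*=(1+o(1))h$ and $h^*=\Phi^*+(\kappa+o(1))\theta_0^2$. The same computation therefore gives \eqref{eq:window} for the inner module.

The remaining hypotheses of Theorem~\ref{thm:module} hold with $k=k_p$, $\eps=\eta/30$ and $\beta=7$. Indeed, $x$, $x+c$, $x-b$ and $b$ are multiples of $\nu_p$, and $4\nu_p\mid q$. The numbers $h$ and $h^*$ are $n^{1+O(\eta)}$ and at most $2c^{-1/3}b$, and $b\le x-b$. The denominators of $\gamma$ and $\gamma^*$ divide $nBbcx(x+c)$. We take the complements of the two graphs supplied by the theorem.
\end{proof}

Now let $n_1,\dots,n_s$ be as in Theorem~\ref{thm:profile}. Then $s=O(\sqrt c)$ and $n_j\gg n/\sqrt c$. Put
\[
\bar x_j=n_j\Bigl(1-\frac{3c\tau}{2n}\Bigr),\qquad \eps_j=1-\frac{2\bar x_j}n\ge c^{-10},\qquad\theta_j=\frac{\eps_j\tau}{c^2\bar x_j}.
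\]

\begin{lemma}\label{lem:real}
There is a list of at most $c$ admissible pairs $(x_j,b_j)$ that satisfies \eqref{eq:sums} and consists of
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item $s$ \emph{long} legs, with $x_j=\bar x_j+o(\tau)$, $b_j=(1+o(1))\eps_j\tau/c$ and $\theta=\theta_j$;
\item at least one \emph{short} leg, where a short leg has $x\asymp\tau$, $b\asymp\tau/c$ and $\theta\asymp c^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta=\theta_j$ in \eqref{eq:param}. For $x$ near $\bar x_j$ we have $\partial_x\log\sigma\ge1/x$ and $\sigma\ge cx/\tau$, so $\partial_x\sigma\ge c/\tau$. Hence $\sigma\in q\Z$ for some $x_j\in[\bar x_j-q\tau/c,\bar x_j]$. By \eqref{eq:param}, $b_j=(1+o(1))\eps_j\tau/c$, and the pair is admissible.

For the short legs we use the normalised pair $\Psi=(x/\tau,\,cb/\tau)$. By \eqref{eq:sums}, their normalised pairs must add up to a given vector
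\[
\mathbf v=c\,\bigl(\tfrac32+o(1),\,1+o(1)\bigr).
\]
Regard $\Psi$ as a function of $u=\sigma/(2c)\in[1/2,3]$ and of $\theta$ near $0$. The formulas \eqref{eq:param} depend smoothly on the small parameters $\tau/n$ and $c/\tau$. So, as $n\to\infty$, the function $\Psi$ and its derivatives converge uniformly to those of
\[
\Psi_\infty(u,\theta)=\Bigl(\frac1{1-\theta}+\frac u{(1-\theta)^2},\ 1+\frac{1-\theta}u\Bigr).
\]
At $\theta=0$ we have
\[
\begin{array}{c|ccc}
u&\Psi_\infty&\partial_u\Psi_\infty&\partial_\theta\Psi_\infty\\ \hline
1&(2,2)&(1,-1)&(3,-1)\\
2&(3,3/2)&(1,-1/4)&(5,-1/2)
\end{array}
\]
The two vectors in each of the last two columns are linearly independent, and $\frac14(2,2)+\frac13(3,\frac32)=(\frac32,1)$.

Take two groups of short legs, of sizes $N_1=\lfloor c/4\rfloor$ and $N_2=\lfloor c/3\rfloor$, and put $\bar\theta=c^{-3/2}$. By the inverse function theorem there are $u_1=1+o(1)$ and $u_2=2+o(1)$ with
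\[
N_1\Psi(u_1,\bar\theta)+N_2\Psi(u_2,\bar\theta)=\mathbf v.
\]
For each leg in group $i$, round $u_i$ up or down to a multiple of $q/(2c)$, keeping the sum of the rounded values within $q/c$ of $N_iu_i$. Every leg now has $\sigma\in q\Z$. By Taylor's formula, the sum of the normalised pairs has changed by $O(q/c+c(q/c)^2)=O(q^2/c)$.

Keep the rounded values fixed, and let each of the two groups have its own value of $\theta$. By the last column of the table and the inverse function theorem, the error can be removed by changing these two values by $O(q^2/c^2)=o(\bar\theta)$. The resulting pairs are admissible.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:profile} and~\ref{thm:main}}

We use two classical estimates. By van der Corput's inequality \cite[Theorem~2.2]{GK}, a smooth real function $f$ with $|f''|\asymp\mu$ on $[0,I]$ satisfies
\[
\sum_{i=1}^{I}e^{2\pi\mathrm{i}f(i)}\ll I\mu^{1/2}+\mu^{-1/2}.
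\]
The Erd\H{o}s--Tur\'an--Koksma inequality \cite[Chapter~2]{KN} implies the following for a finite sequence in the torus of dimension one or two, and for $H\ge2$. If its normalised exponential sums at all nonzero frequencies with entries in $[-H,H]$ have modulus at most $\zeta$, then the proportion of its terms in any box differs from the measure of the box by $O(1/H+\zeta\log^2H)$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Start with the pairs of Lemma~\ref{lem:real}. We move them to pairs satisfying the hypotheses of Lemma~\ref{lem:good}, in such a way that \eqref{eq:sums} still holds at the end. From \eqref{eq:targets}, $\partial_x\gamma=\frac1b(\frac2{nc}+\frac1{x^2})$ and $\partial_x^2\gamma=-2/(bx^3)$. Consequently, within distance $n^{3/4}$ of an admissible pair $(x_0,b_0)$,
\begin{equation}\label{eq:second}
-\partial_x^2\Phi=(8+o(1))\frac{x_0^3}{(nb_0c)^2}=n^{-1+O(\eta)}.
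\end{equation}
Put $I=\lfloor n^{2/3}\rfloor$, and set aside the first long leg and one short leg.

For each other leg, take $p=2$ and round both coordinates to the nearest multiples $x$ and $b$ of $q$. Consider the sequence $\Phi(x+qi,b)/q$ modulo $1$, for $1\le i\le I$. By \eqref{eq:second} and van der Corput's inequality, its normalised exponential sums at nonzero frequencies up to $H=c^{51}$ are at most $n^{-1/6+O(\eta)}$. Condition \eqref{eq:good} asks for a term in an interval of length $\gg c^{-50}/q$, which is much larger than $1/H$. Such a term therefore exists when $\eta$ is small, and we give the leg the corresponding type $(x+qi,b)$.

These moves change the sums in \eqref{eq:sums} by at most $n^{2/3+O(\eta)}$. Since $\nu_2$ and $\nu_3$ are coprime, we can restore both sums with the two reserved legs. We give the long leg a type $(x,b)$ in multiples of $\nu_2$ and the short leg a type $(x',b')$ in multiples of $\nu_3$, each within $n^{2/3+O(\eta)}$ of its admissible pair. The sums are unchanged if $x$ and $x'$ are replaced by $x+qi$ and $x'-qi$. So we consider the points
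\[
\bigl(f_1(i),f_2(i)\bigr)=\frac1q\bigl(\Phi(x+qi,b),\ \Phi(x'-qi,b')\bigr)\pmod 1,\qquad 1\le i\le I.
\]
The two conditions \eqref{eq:good}, with $p=2$ and $p=3$ respectively, define a box of area
\[
\asymp q^{-2}\theta_1^2c^{-3}\asymp q^{-2}c^{-7}\eps_1^2(\tau/x)^2.
\]
Take $H=c^8\eps_1^{-2}(x/\tau)^2=n^{O(\eta)}$, so that $1/H$ is negligible compared with this area. By \eqref{eq:second},
\[
\frac{|f_1''|}{|f_2''|}\asymp\eps_1^{-2}(x/\tau)^3=\frac{x}{c^8\tau}\,H\gg c^{5/2}H.
\]
Let $(j_1,j_2)$ be a nonzero integer vector with entries in $[-H,H]$. If $j_1\ne0$, then $j_1f_1''$ dominates $j_2f_2''$. In all cases $|j_1f_1''+j_2f_2''|\asymp\mu$ throughout $[0,I]$ for some $\mu=n^{-1+O(\eta)}$. The normalised exponential sums are thus again at most $n^{-1/6+O(\eta)}$, and one of the points lies in the box.

Now \eqref{eq:sums} holds and Lemma~\ref{lem:good} applies to every leg. By Lemma~\ref{lem:tree}, the resulting graph on $n$ vertices is resistance-regular.

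Let $V_j$ be the vertex set of the $j$-th long leg, and let $V_0$ consist of the centre and the short legs. In a leg of type $(x,b)$, the degrees are $x-1-h$ and $x+c-1-h^*$, in the notation of Lemma~\ref{lem:good}; both are $x+o(\tau)$. The vertices of the centre have degree $B$. Hence $|V_j|$ and the degrees in $V_j$ equal $n_j+O(c\tau)$ for $j\ge1$, and the degrees in $V_0$ are $O(\tau)$. Since $c\tau=O(n^{1-20\eta})$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}(ii). Theorem~\ref{thm:profile} with $n_1=n_2=n/2$ gives $g(n)\ge n/2-2n^{1-3\eta}\ge n/2-n^{1-\eta}$. For the last assertion take $s=\lfloor n^\eta/2\rfloor$ and
\[
n_j=\frac ns\Bigl(1+\frac{2j-s-1}{2s}\Bigr)\qquad(1\le j\le s).
\]
These numbers lie in $[n^{1-\eta},n/2]$ and have sum $n$. Any two of them differ by at least $n/s^2>2n^{1-3\eta}$, so no degree occurs in two of the sets $V_1,\dots,V_s$.
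\end{proof}

\section{Consequences and open problems}\label{sec:consequences}

We note three consequences of the theorems above.
\begin{itemize}[leftmargin=2em,itemsep=2pt]
\item \emph{A threshold at $\Delta=n/2$.} If $\Delta\ge(1/2+\eps)n$, then $\Delta-\delta\le1/(8\eps)$, since the right-hand side of Theorem~\ref{thm:upper}(i) is at most $n/4$. For each fixed $\alpha\in(0,1/2]$, on the other hand, Theorem~\ref{thm:profile} gives resistance-regular graphs with $\Delta=(\alpha+o(1))n$ and $\delta=o(n)$.
\item \emph{Resistance curvature.} Non-regular graphs of constant resistance curvature exist in all but finitely many orders.
\item \emph{Uniform spanning trees.} All vertices can have the same expected degree in a uniform spanning tree even though $\Delta/\delta\ge n^{\eta}$.
\end{itemize}

\paragraph{Open questions.} Our results leave the following unsettled.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
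\item \emph{The second-order term.} What is the order of $n/2-g(n)$? We know only that it lies between $n^{1/3}/4$ and $n^{1-\eta}$, and the value of $\eta$ given by the proof is very small.
\item \emph{Two degrees.} Our graphs have more than two distinct degrees. With exactly two, can $\Delta-\delta$ still be linear in $n$? The upper bound for this case in \cite{KH} is $(2-\sqrt3)n$.
\item \emph{Small orders.} The construction needs $n$ to be extremely large. Which finitely many orders admit no non-regular resistance-regular graph?
\end{enumerate}

\end{document}
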